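\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Cut}{\mathsf{cut}}
\newcommand{\midd}{\;\;\big|\;\;}

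\title{Simply Typed Convertibility\\at Bounded Order\\and the Cost of Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\beta\eta$-convertibility of simply typed $\lambda$-terms with redexes of order at most three
is decidable in space polynomial in the size of the terms and in the number of branching nodes on a branch of their
normal forms. The problem is therefore $\PSPACE$-complete at every non-trivial type whose normal forms do not branch,
including Church words and types with unboundedly many nested binders. At order $r\geq 4$ we obtain an
$(r-3)$-$\EXPSPACE$ upper bound for these types, without a matching lower bound.
\end{abstract}

\section{Introduction}
Deciding whether two $\lambda$-terms are convertible is a basic task of type checkers, proof assistants and
higher-order unification procedures. With simple types the task is decidable, since one can normalize both terms
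and compare the results. It is not elementary, however~\cite{Statman79,Mairson92}, not even for safe
terms~\cite{Nguyen24}. The hard instances use functionals of ever higher order, so it is natural to fix the order
and ask what the cost becomes.

For Boolean terms the answer is known at every order. For types with infinitely many normal forms it is, as far as
we know, open already at order three. The difficulty is that normal forms can then be far too long to be written
down, and no finite model tells them all apart.

We answer the question at order three for all the types whose normal forms consist of a single branch. We call these
types \emph{thin}. The answer comes from an algorithm that works at every type, and whose space consumption depends on
the normal forms only through the number of times a branch of them can fork. More precisely, we prove the following.
\begin{itemize}
\item With redexes of order at most $3$, convertibility is decidable in space polynomial in the size of the terms
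and in the branching depth of their normal forms (Theorem~\ref{thm:main}).
\item At every thin type with two distinct inhabitants, convertibility is $\PTIME$-complete for redexes of order at
most $2$ and $\PSPACE$-complete for redexes of order at most $3$. For redexes of order at most $r\geq4$ it is in
$(r-3)$-$\EXPSPACE$ (Theorem~\ref{thm:thin}).
\end{itemize}
This falls short of a full classification. We do not determine the complexity at order three when branching is
unrestricted, and we do not claim that the bound for $r\geq 4$ is tight.

The next two subsections place these results among earlier ones.

\subsection{Bounded Order and Convertibility}
Schubert~\cite{Schubert01} determined the cost of reduction in low orders. Terui~\cite{Terui12} then proved that
deciding whether a Boolean term of order $r$ reduces to \emph{true} is $j$-$\EXPTIME$-complete for $r=2j+2$ and
$j$-$\EXPSPACE$-complete for $r=2j+3$. He obtained the same bounds for deciding whether a finite automaton accepts the
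normal form of a term of word type. His method is to lower the order by reduction and then evaluate in a finite model.
Our lower bounds are his, and our evaluator follows the same plan.

A finite model is of no help when two words must be compared with each other. Lowering the order and inspecting one
branch at a time gives, by a routine argument, an $(r-2)$-$\EXPSPACE$ bound at order $r$. For Church words, the results
on compressed words recalled below improve this to $(r-2)$-$\EXPTIME$. At order three one is thus left between $\PSPACE$
and $\EXPTIME$ for words, and between $\PSPACE$ and $\EXPSPACE$ for the other thin types.

Thin types are the \emph{small} types of Statman's hierarchy, that is, the inhabited ones among them are those below the class of binary
trees~\cite{BDS13}. They include types like $(((o\to o)\to o)\to o)\to o\to o$, whose normal forms may contain any number of
binders, with arbitrary references to them.

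\subsection{Compressed Words and Binders}
A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule for each variable, so that each
variable derives exactly one word. Typed $\lambda$-terms can be seen as a higher-order generalization of this compression
format~\cite{KMSY12}. Equality of the words derived by two SLPs is decidable in polynomial
time~\cite{Plandowski94,HJM96,MSU97}. K\"onig and Lohrey~\cite{KL18} gave a randomized parallel algorithm, and Lohrey and
Natterer~\cite{LN} have very recently found a deterministic one. Their theorem is the main external ingredient of this paper.

Two things are needed in order to apply it. First, a term must be compiled into an exponentially large SLP by a machine
that cannot store that SLP, nor even the lengths of the words it derives. Second, bound variables must be written in a way
that is invariant under renaming and does not destroy compression. De Bruijn indices and levels both fail the second
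requirement (Section~\ref{sec:example}). We use instead the encoding that Baker~\cite{Baker96} introduced for parameterized
pattern matching, in which an occurrence points to the previous occurrence of the same name. The point is that this encoding
can be maintained along the evaluation by concatenation alone.

\section{The Simply Typed $\lambda$-Calculus in Long Form}
This section fixes the syntax and reduces every order to order three. The material is standard, and proofs are included for completeness.

\subsection{Types and Terms}
Types are built from one atom $o$. Each of them has the form $A_1\to\cdots\to A_m\to o$, where $m\geq 0$ is its
\emph{arity}. We set $\ord(o)=0$ and $\ord(A_1\to\cdots\to A_m\to o)=1+\max_i\ord(A_i)$ for $m\geq1$.
Terms are typed \emph{\`a la} Church and identified up to renaming of bound variables. The size $|M|$ is the number of nodes
of the syntax tree of $M$, type annotations included. The order of a variable is the order of its type. The \emph{order of a term} is the largest
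order of the type of one of its subterms. Its \emph{degree} is the largest order of the type of an abstraction in function position, or $0$ if there is none.
The degree never exceeds the order, and we state our bounds for the degree.

\emph{Convertibility} is the problem of deciding whether two closed terms of the same type are $\beta\eta$-equal.
We write $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-$\EXPSPACE$ consists of the problems decidable in space
$\exp_j(p(n))$ for some polynomial $p$.

\emph{Long terms} $M$ and \emph{ground long terms} $t,u$ are the well-typed terms generated by
\begin{align*}
M&::=\lambda x_1\ldots x_m.t;\\
t,u&::=x(M_1,\ldots,M_m)\midd(\lambda x_1\ldots x_m.u)(M_1,\ldots,M_m),
\end{align*}
where $t$ and $u$ have type $o$. In the last clause, which is called a \emph{redex}, $m\geq1$. Elsewhere $m$ may be $0$.
Every term $M$ is $\beta\eta$-equal to exactly one long term without redexes, its \emph{normal form} $\nf(M)$.

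\begin{lemma}[Long Form]\label{lem:long}
From a term $M$ one can compute in polynomial time a $\beta\eta$-equal long term of no larger degree.
\end{lemma}
\begin{proof}
Write $M=\lambda\vec x.HP_1\cdots P_l$, where either $H$ is a variable, or $H$ is an abstraction and $l\geq1$. Take fresh
variables $y_1,\ldots,y_m$ such that $HP_1\cdots P_l\,y_1\cdots y_m$ has type $o$, and put
$$
L(M)=\lambda\vec x\,y_1\ldots y_m.\,H'\bigl(L(P_1),\ldots,L(P_l),L(y_1),\ldots,L(y_m)\bigr).
$$
Here $H'=H$ if $H$ is a variable, and $H'=L(H)$ otherwise. The recursion is on subterms, and on types in the case of the $y_i$.
Each redex of $L(M)$ has a function part of the same type as an abstraction in function position in $M$. Each subterm of $M$
contributes a number of nodes polynomial in the size of its type, and that size is $O(|M|)$.
\end{proof}

\subsection{Lowering the Degree}
One exponential buys one order, as in~\cite{Schwichtenberg82,Terui12}.

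\begin{lemma}[Lowering]\label{lem:lower}
Let $d\geq1$. From a long term $M$ of degree at most $d+1$ one can compute, in time $2^{O(|M|)}$, a $\beta$-equal long term
$R(M)$ of degree at most $d$ with $|R(M)|\leq2^{|M|}$.
\end{lemma}
\begin{proof}
Let $R$ commute with all constructs, except for the redexes whose function part has order $d+1$, for which
$$
R\bigl((\lambda\vec x.u)(\vec M)\bigr)=R(u)\{R(\vec M)/\vec x\}.
$$
The substitution turns an occurrence $x_i(\vec N)$ into a redex whose function part has order $\ord(x_i)\leq d$, or into a ground
term if $x_i$ has type $o$. Hence $R(M)$ is long and has degree at most $d$.

The size bound follows by induction. In the displayed case the result has size at most
$|R(u)|\cdot\max_i|R(M_i)|\leq 2^{|u|+\max_i|M_i|}$. In the other cases we use
$c+\sum_i2^{n_i}\leq2^{c+\sum_in_i}$, which holds for $c,n_i\geq1$. All intermediate results obey the same bound, and this gives the running time.
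\end{proof}

\subsection{Branching}
The \emph{branching depth} of a normal long term is defined by
$$
\bd\bigl(\lambda\vec x.y(N_1,\ldots,N_m)\bigr)=
\begin{cases}
0&\text{if }m=0,\\
\bd(N_1)&\text{if }m=1,\\
1+\max_i\bd(N_i)&\text{if }m\geq2.
\end{cases}
$$
A node with $m\geq2$ is called a \emph{fork}. Unary nodes do not count, so a term of branching depth $0$ can be arbitrarily long.

A type $A_1\to\cdots\to A_m\to o$ is \emph{thin} if each $A_i$ is either $o$ or of the form $B\to o$ with $B$ thin.
The type $o\to o\to o$ of Booleans and the type $(o\to o)\to(o\to o)\to o\to o$ of binary words are thin.

\begin{lemma}\label{lem:thin}
A closed normal long term of thin type has branching depth $0$.
\end{lemma}
\begin{proof}
We allow free variables, provided their types are $o$ or $B\to o$ with $B$ thin, and argue by induction on the term.
In $\lambda\vec x.y(\vec N)$ the variables $\vec x$ have such types, and so does $y$. Thus $y$ has at most one argument, and that argument has a thin type.
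\end{proof}

\section{Threads and Their Codes}
We now explain how a branch of a normal form is turned into a binary word, and how such words are manipulated in compressed form.
We fix two disjoint sets of variables. \emph{Names} $a,b$ are available in infinite supply at every type. \emph{Holes} $h$ have
type $o$. A \emph{tree} $c$ is a ground normal long term whose bound variables are names and whose free variables are names or holes.

\subsection{Threads}
A \emph{thread} is a finite sequence of \emph{tokens}. A token is either a \emph{use} $a$ or a \emph{binder} $\lambda a$.
A binder binds the uses of the same name to its right, up to the next binder of that name. Threads are identified up to
renaming of bound names. We write $\fn(w)$ for the set of free names of $w$, and $|w|$ for its number of tokens. There are two operations:
\begin{itemize}
\item $v\cdot w$ is concatenation, after the bound names of $v$ have been renamed away from $\fn(w)$;
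\item $\lambda a.w$ puts the token $\lambda a$ in front of $w$, and so captures the free uses of $a$.
\end{itemize}

A \emph{route} of length $k$ is a sequence $\pi=(\pi_1,\ldots,\pi_k)$ of positive integers. It tells us which way to go at the
first $k$ forks. Fix such a route. For a tree $c$ and $0\leq j\leq k$, the \emph{trace} $\tr_j(c)$ records the branch of $c$ that is followed when
$j$ forks have already been passed. It is a pair $(w,e)$, where $w$ is a thread and $e$ is $\Stop$, $\Cut$, or a pair $(h,j')$.
\begin{itemize}
\item If $c=h$, then $\tr_j(c)=(\varepsilon,(h,j))$.
\item If $c=a$, then $\tr_j(c)=(a,\Stop)$.
\item If $c=a(\lambda\vec b_1.c_1,\ldots,\lambda\vec b_m.c_m)$ with $m\geq2$ and $j=k$, then $\tr_j(c)=(a,\Cut)$.
\item Otherwise $c$ has the latter form with $m\geq1$. Put $(i,j')=(1,j)$ if $m=1$, and $(i,j')=(\min(\pi_{j+1},m),j+1)$ if $m\geq2$.
Then $\tr_j(c)=(a\cdot\lambda\vec b_i.w,\,e)$, where $(w,e)=\tr_{j'}(c_i)$.
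\end{itemize}

\begin{lemma}[Substitution]\label{lem:subst}
Let $c,c_1,\ldots,c_m$ be trees and let $c'=c\{c_1/h_1,\ldots,c_m/h_m\}$. Then $c'$ is a tree.
If $\tr_j(c)=(v,(h_i,j'))$ and $\tr_{j'}(c_i)=(w,e)$, then $\tr_j(c')=(v\cdot w,e)$. If the second component of $\tr_j(c)$ mentions none
of the $h_i$, then $\tr_j(c')=\tr_j(c)$.
\end{lemma}
\begin{proof}
Holes have no arguments, so the substitution creates no redex and changes no arity. The equations follow by induction on $c$.
In the last clause of the definition of traces, choose $\vec b_i$ not free in $c_1,\ldots,c_m$. Then they are not free in $w$ either, and
$\lambda\vec b_i.(v'\cdot w)=(\lambda\vec b_i.v')\cdot w$ for every thread $v'$.
\end{proof}

Let $P=\lambda\vec b.c$ be a closed normal long term, and let $\tr_0(c)=(w,e)$ for the route $\pi$. We put
$\thr_\pi(P)=\lambda\vec b.w$, which is a thread without free names. We say that $\pi$ \emph{cuts} $P$ if $e=\Cut$.

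\subsection{Codes}
Write a thread $w$ so that its bound names are distinct from each other and from its free names. Its \emph{code} is obtained by
replacing each token as follows:
\begin{itemize}
\item a binder becomes $0$;
\item a use of $a$ at position $i$ becomes $1^{i-j}0$, if $j<i$ is the last earlier position that holds a use or a binder of $a$;
\item a use of $a$ for which there is no such position is left as it is.
\end{itemize}
The code does not depend on the choice of bound names. Each free name occurs in it exactly once, at the place of its first use.
In particular, the code of a thread without free names is a binary word.

\begin{lemma}[Separation]\label{lem:sep}
Let $P,Q$ be closed normal long terms of the same type, in which all variables have arity at most $n$, with $n\geq 1$.
\begin{enumerate}
\item Some route in $\{1,\ldots,n\}^k$ cuts $P$ iff $\bd(P)>k$.
\item If $P\neq Q$ and $k\geq\min(\bd(P),\bd(Q))$, then $\code(\thr_\pi(P))\neq\code(\thr_\pi(Q))$ for some $\pi\in\{1,\ldots,n\}^k$.
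\end{enumerate}
\end{lemma}
\begin{proof}
A route cuts $P$ exactly when the branch it selects meets a $(k+1)$-th fork. Every sequence of choices at the first $k$ forks of a branch is
realized by a route. This gives the first claim.

For the second, descend into $P$ and $Q$ simultaneously. As long as the head variables agree, corresponding arguments have
the same type. They then bind the same number of variables, to which we give the same fresh names. Since $P\neq Q$, we can reach a position at
which the heads are two different names $a$ and $a'$, while the heads agree at all positions above it. At most $k$ forks lie above this
position, so some route $\pi$ leads to it. The two threads begin with a common sequence $z$ of tokens, followed by $a$ in one
case and by $a'$ in the other. Both names are bound in $z$, and the last positions of $z$ that hold them are different. After the common prefix
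$\code(z)$, the two codes therefore continue with $1^d0$ and $1^{d'}0$, where $d\neq d'$.
\end{proof}

For $a\in\fn(w)$, let $\pre_w(a)$ be the number of tokens before the first use of $a$ in $w$, and let $\suf_w(a)$ be the number of tokens
after its last use.

\begin{lemma}[Composing Codes]\label{lem:codes}
Let $v,w$ be threads.
\begin{enumerate}
\item $\code(v\cdot w)$ is $\code(v)$ followed by $\code(w)$, where in the latter each $a\in\fn(v)\cap\fn(w)$ is replaced by
$1^{\suf_v(a)}1^{\pre_w(a)}10$. Moreover,
$$
\pre_{v\cdot w}(a)=\begin{cases}\pre_v(a)&\text{if }a\in\fn(v),\\|v|+\pre_w(a)&\text{otherwise,}\end{cases}
\qquad
\suf_{v\cdot w}(a)=\begin{cases}\suf_w(a)&\text{if }a\in\fn(w),\\\suf_v(a)+|w|&\text{otherwise.}\end{cases}
$$
\item $\code(\lambda a.w)$ is $0$ followed by $\code(w)$, where $a$, if it occurs, is replaced by $1^{\pre_w(a)}10$. For the
remaining free names, $\pre$ increases by one and $\suf$ is unchanged.
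\end{enumerate}
\end{lemma}
\begin{proof}
Putting tokens in front of $w$ can only change the code of a token of $w$ that had no earlier position to point to. Such a token is the first use of
a free name $a$. In $v\cdot w$ it acquires an earlier position iff $a\in\fn(v)$, and the distance is then $\suf_v(a)+\pre_w(a)+1$.
In $\lambda a.w$ only the first use of $a$ acquires one, at distance $\pre_w(a)+1$. The equations for $\pre$ and $\suf$ are immediate.
\end{proof}

\subsection{Descriptors}
Let $G$ be an SLP over $\{0,1\}$, with arbitrary right-hand sides, and write $[X]$ for the word derived by its variable $X$.
Let $w$ be a thread whose free names are $a_1,\ldots,a_m$, in order of first use. A \emph{descriptor} of $w$ in $G$ consists of the list
$a_1,\ldots,a_m$ and of variables $X_0,\ldots,X_m$, $L$, $U_{a_1},\ldots,U_{a_m}$ and $S_{a_1},\ldots,S_{a_m}$ of $G$ such that
$$
\code(w)=[X_0]\,a_1\,[X_1]\cdots a_m\,[X_m],\qquad[L]=1^{|w|},\qquad[U_a]=1^{\pre_w(a)},\qquad[S_a]=1^{\suf_w(a)}.
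$$
A descriptor holds $O(m+1)$ identifiers, however long $w$ is. It holds no numerical lengths.

\begin{lemma}[Operations]\label{lem:ops}
Given descriptors of $v$ and $w$ with at most $m$ free names in all, one can compute descriptors of $\varepsilon$, $a$, $v\cdot w$ and
$\lambda a.w$ by adding to $G$ new rules of total length $O(m+1)$. This takes time polynomial in $m$ and in the length of the
identifiers, and does not read the rules already in $G$.
\end{lemma}
\begin{proof}
The cases of $\varepsilon$ and $a$ need only the rules $X\to\varepsilon$ and $L\to1$. For $v\cdot w$, write the two sequences
$X_0a_1X_1\cdots a_lX_l$ of the descriptors one after the other. In the second one, replace each name $a$ that also occurs in the first by
$S_aU_a10$, where $S_a$ is taken from $v$ and $U_a$ from $w$. Then introduce a new variable for each maximal segment without names.
By Lemma~\ref{lem:codes} this describes $\code(v\cdot w)$. By the same lemma, each unary word required is the concatenation of at most two that are
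already available. The case of $\lambda a.w$ is handled in the same way, with the second part of that lemma.
\end{proof}

\subsection{An Example}\label{sec:example}
Let $\Phi:((o\to o)\to o)\to o$, $a:o\to o$ and $z:o$. Write $\mathsf{let}\ g=N\ \mathsf{in}\ t$ for $(\lambda g.t)(N)$, and consider the following term of degree $2$:
$$
\begin{array}{l}
\lambda\Phi\,a\,z.\ \mathsf{let}\ g_0=\lambda x.\Phi(\lambda f.a(f(x)))\ \mathsf{in}\ \mathsf{let}\ g_1=\lambda x.g_0(g_0(x))\ \mathsf{in}\ \cdots\\
\phantom{\lambda\Phi\,a\,z.\ }\mathsf{let}\ g_m=\lambda x.g_{m-1}(g_{m-1}(x))\ \mathsf{in}\ g_m(z).
\end{array}
$$
Its normal form has $2^m$ nested binders $\lambda f$. The occurrences of $a$ have $2^m$ different de Bruijn indices, and those of the
variables $f$ have $2^m$ different de Bruijn levels. In either notation, an SLP that treats numbers as letters has size at least $2^m$.
The thread, on the other hand, repeats the four tokens $\Phi,\lambda f,a,f$. From the second repetition on, their distances are always $4,0,4,2$,
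and the code has an SLP of size $O(m)$.

\section{From Terms to Straight-Line Programs}
Throughout this section $M$ is a closed long term of size $n$ and degree at most $3$, whose bound variables are pairwise distinct.
We first define an evaluator that returns trees, and then run it on descriptors.

\subsection{Rigid and Flexible Variables}
An occurrence of a long term $\lambda\vec x.t$ in $M$ is \emph{rigid} if it is $M$ itself or an argument of a rigid variable. In that case
the variables $\vec x$ are called rigid too. All other bound variables are \emph{flexible}. This is a definition by
induction from the root, since a variable is bound above its occurrences. Rigid variables can have any order. Flexible ones cannot.

\begin{lemma}\label{lem:flex}
Every flexible variable has order at most $2$. If it has order $2$, then it is bound by the function part of a redex.
\end{lemma}
\begin{proof}
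We proceed by induction from the root. An abstraction that is not rigid is of one of three kinds. If it is the function part of a redex, its type has order at
most $3$, so its variables have order at most $2$. If it is an argument of a redex, its type has order at most $2$, so its variables have order at most $1$.
If it is an argument of a flexible variable, its type has order at most $1$ by the induction hypothesis, so its variables have order $0$.
\end{proof}

We call a flexible variable \emph{high} if it has order $2$, and \emph{low} otherwise. A high variable $x$ is bound in a redex
$(\lambda\cdots x\cdots.u)(\cdots N\cdots)$, and the corresponding argument $N$ is its \emph{definition} $D(x)$. The
\emph{scope} of an occurrence of a subterm is the set of variables bound above it. The scope of $D(x)$ is that of the redex. It is therefore
contained in the scope of every occurrence of $x$.

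\subsection{Evaluation}
A \emph{value} is a term $\lambda h_1\ldots h_m.c$, where $m\geq0$, the $h_i$ are holes and $c$ is a tree. An \emph{environment} $\rho$ for a
subterm maps each rigid variable in its scope to a name, and each low variable in its scope to a value, respecting types.
High variables are not stored. The environment determines a substitution $\theta_\rho$ on the whole scope: it agrees with $\rho$ where $\rho$ is
defined, and it sends a high variable $x$ to $D(x)\theta_\rho$. This is well defined, because the free variables of $D(x)$ are bound above $x$.

The evaluator computes a tree $\ev(t,\rho)$ for each ground subterm $t$, following the five clauses in Figure~\ref{fig:eval}. There,
\emph{fresh} means not chosen before. The closed term $M=\lambda\vec x.t$ is evaluated to $\lambda\vec b.\ev(t,[\vec x\mapsto\vec b])$, with $\vec b$ fresh names.

\begin{figure}[t]
\fbox{\begin{minipage}{.96\textwidth}
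\begin{enumerate}
\item For an argument whose type has order at most $1$, with fresh holes $\vec h$:
$$\val(\lambda\vec y.t,\rho)=\lambda\vec h.\ev(t,\rho[\vec y\mapsto\vec h]).$$
\item If $x$ is rigid, with fresh names $\vec b_1,\ldots,\vec b_m$ and $c_i=\ev(t_i,\rho[\vec y_i\mapsto\vec b_i])$:
$$\ev\bigl(x(\lambda\vec y_1.t_1,\ldots,\lambda\vec y_m.t_m),\rho\bigr)=\rho(x)(\lambda\vec b_1.c_1,\ldots,\lambda\vec b_m.c_m).$$
\item If $x$ is low and $\rho(x)=\lambda h_1\ldots h_m.c$, with $c_i=\ev(t_i,\rho)$:
$$\ev\bigl(x(t_1,\ldots,t_m),\rho\bigr)=c\{c_1/h_1,\ldots,c_m/h_m\}.$$
\item If $x$ is high, $D(x)=\lambda\vec y.u$, and $\rho_0$ is the restriction of $\rho$ to the scope of $D(x)$:
$$\ev\bigl(x(\vec N),\rho\bigr)=\ev\bigl(u,\rho_0[y_i\mapsto\val(N_i,\rho)\text{ for all }i]\bigr).$$
\item For a redex:
$$\ev\bigl((\lambda\vec y.u)(\vec N),\rho\bigr)=\ev\bigl(u,\rho[y_i\mapsto\val(N_i,\rho)\text{ for all low }y_i]\bigr).$$
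\end{enumerate}
\end{minipage}}
\caption{The Evaluator}\label{fig:eval}
\end{figure}

\begin{lemma}[Depth]\label{lem:depth}
The calls to $\ev$ are nested at most $n$ deep, and there are at most $n^{n+1}$ of them. If $M$ has degree at most $2$, there are at most $n$.
\end{lemma}
\begin{proof}
List the occurrences of ground subterms of $M$ as follows. For $x(\vec N)$, list those inside $\vec N$ and then the term itself. For
$(\lambda\vec y.u)(\vec N)$, list those inside $\vec N$, then those inside $u$, and then the redex itself.

We claim that a call on $t$ only makes calls on occurrences that come earlier in the list. This is clear for proper subterms of $t$. The only other case is the
call on the body of $D(x)$ in clause~4. There $t$ lies in the function part of the redex that binds $x$, while $D(x)$ is an argument of that redex, so the claim holds.
The depth is thus at most $n$, and each call makes at most $n$ further calls directly.

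At degree at most $2$ there are no high variables. Each ground subterm is then evaluated exactly once.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
The term $\ev(t,\rho)$ is a tree that is $\beta$-equal to $t\theta_\rho$. Its free names occur free in the range of $\rho$.
Consequently the evaluator returns $\nf(M)$.
\end{lemma}
\begin{proof}
We argue by induction on the evaluation. Clause~1 and the induction hypothesis show that $\val(N,\rho)$ is a value $\beta$-equal to $N\theta_\rho$.
Clause~2 is immediate, since $\theta_\rho(x)=\rho(x)$ is a name. Clause~3 performs $\beta$-steps, and its result is a tree by Lemma~\ref{lem:subst}.

In clause~4 the variables $\vec y$ are low, by Lemma~\ref{lem:flex}. The substitutions $\theta_\rho$ and $\theta_{\rho_0}$ agree on the scope of $D(x)$. Hence, if $\rho'$ is the new environment,
$$
x(\vec N)\theta_\rho=\bigl((\lambda\vec y.u)\theta_{\rho_0}\bigr)(\vec N\theta_\rho)=_\beta u\theta_{\rho'}.
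$$

In clause~5, let $\rho'$ again be the new environment. For low $y_i$ we have $\theta_{\rho'}(y_i)=\val(N_i,\rho)=_\beta N_i\theta_\rho$. For high $y_i$ we have
$\theta_{\rho'}(y_i)=D(y_i)\theta_\rho=N_i\theta_\rho$. So the redex under $\theta_\rho$ is $\beta$-equal to $u\theta_{\rho'}$.

Finally, only clause~2 introduces names, and it binds them in its result. This gives the claim about free names.
\end{proof}

\subsection{Compilation and Comparison}
The trees built by the evaluator can be huge, but the evaluator never looks inside them. It only puts them under a name and substitutes them for holes.
Both operations can be carried out on traces.

\begin{proposition}[Compilation]\label{prop:compile}
There is a deterministic machine with a write-only output tape that takes $M$ and a route $\pi\in\{1,\ldots,n\}^k$ and works in space polynomial in $n+k$.
It writes an SLP that derives $\code(\thr_\pi(\nf(M)))$, and it decides whether $\pi$ cuts $\nf(M)$. If $M$ has degree at most $2$, it runs in time polynomial in $n+k$.
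\end{proposition}
\begin{proof}
The machine runs the evaluator, with $G$ the set of rules written so far. A tree $c$ is represented by its \emph{summary}. This consists, for each $j\in\{0,\ldots,k\}$, of a descriptor in $G$ of the
first component of $\tr_j(c)$, together with the second component. A value $\lambda\vec h.c$ is represented by the list $\vec h$ and the summary of $c$.

The summary of a hole is given by the first clause in the definition of traces. In clause~2 of the evaluator, each of the $k+1$ entries of the result is obtained from at most one
entry in the summary of one of the $c_i$, by at most $n+2$ operations on threads. In clause~3, Lemma~\ref{lem:subst} shows that each entry is either an entry of the summary of $c$, or is obtained
by one concatenation. The remaining clauses only move summaries around. All these operations are performed by Lemma~\ref{lem:ops}, which appends rules to the output and never
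reads it. At the end we bind the outermost names $\vec b$ in the entry for $j=0$. By Lemma~\ref{lem:correct}, we then have a descriptor of $\thr_\pi(\nf(M))$. This thread has no
free names, so the variable $X_0$ of its descriptor derives its code, and we declare it the start variable. The second component of the entry says whether $\pi$ cuts $\nf(M)$.

It remains to bound the space. Call a name \emph{active} if it is one of the outermost names, or was chosen by a call that has not returned yet. By Lemma~\ref{lem:correct}, every name that is free in a
stored tree is active. Each call chooses at most $n$ names, so by Lemma~\ref{lem:depth} at most $n^2+n$ names are active at any time. A summary therefore holds $O((k+1)n^2)$ identifiers.
Each of the at most $n$ pending calls stores $O(n)$ summaries.

Names, holes and variables of $G$ are numbered by counters. There are at most $n^{n+1}$ calls, and each one creates polynomially many identifiers and rules. So the counters need $O(n\log n+\log(k+1))$ bits.
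The total space is polynomial in $n+k$. At degree at most $2$ there are at most $n$ calls, and each takes polynomial time.
\end{proof}

We need two results on SLPs. In both, the input is a pair of SLPs of total size $s$, and the question is whether they derive the same word.
\begin{itemize}
\item The problem is decidable in time polynomial in $s$~\cite{Plandowski94,HJM96,MSU97}.
\item The problem is in logspace-uniform $\mathsf{TC}^1\subseteq\mathsf{NC}^2$~\cite[Theorem~1.1]{LN}. It is therefore decidable in deterministic space $O(\log^2s)$~\cite{Borodin77}.
\end{itemize}

\begin{theorem}[Space Bound]\label{thm:main}
For each $r\geq3$ there are a polynomial $p$ and a deterministic algorithm that decides convertibility of closed terms $M,N$ of degree at most $r$, at any type, in space
$$
p\bigl(\exp_{r-3}(p(|M|+|N|))+k_0\bigr),\qquad\text{where }k_0=\min\bigl(\bd(\nf(M)),\bd(\nf(N))\bigr).
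$$
The algorithm is not given $k_0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:long} once and Lemma~\ref{lem:lower} $r-3$ times. This produces long terms of degree at most $3$ whose sizes are bounded by some $n\leq\exp_{r-3}(q(|M|+|N|))$, where $q$ is a polynomial, and it takes space polynomial in this bound.
Let $P$ and $Q$ be their normal forms. Every variable of $P$ or $Q$ has the type of a rigid variable, so its arity is at most $n$.

For $k=0,1,2,\ldots$, the algorithm enumerates the routes $\pi\in\{1,\ldots,n\}^k$ and compares $\code(\thr_\pi(P))$ with $\code(\thr_\pi(Q))$.
If two codes differ, it answers \emph{no}. If they agree for all routes of length $k$, and none of these routes cuts $P$, it answers \emph{yes}. Otherwise it goes on to $k+1$.

A negative answer is correct, since equal terms have equal codes. Before a positive answer, Lemma~\ref{lem:sep}(1) gives $\bd(P)\leq k$, and Lemma~\ref{lem:sep}(2) then gives $P=Q$.
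The algorithm stops at the latest when $k=k_0$. Indeed, if $P\neq Q$, some route of length $k_0$ yields different codes. If $P=Q$, no route of that length cuts $P$.

To compare two codes, run the $O(\log^2s)$-space algorithm on the two SLPs of Proposition~\ref{prop:compile}. These have size $s$ at most exponential in a polynomial in $n+k$, and they are not stored.
Whenever the algorithm asks for an input symbol, we restart the compiler and count its output up to the required position. The space used is polynomial in $n+k$.
\end{proof}

\section{Thin Types}
At thin types the branching depth vanishes, and the bound of Theorem~\ref{thm:main} depends on the size of the terms alone. At degrees two and three it meets the lower bounds for Booleans.

\begin{theorem}[Classification]\label{thm:thin}
Convertibility at thin types, with the type being part of the input, is in $\PTIME$ for terms of degree at most $2$, in $\PSPACE$ for terms of degree at most $3$, and in $(r-3)$-$\EXPSPACE$ for terms of degree at most $r\geq4$.

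Let $A$ be any fixed type with two non-convertible closed inhabitants. Convertibility at $A$ is $\PTIME$-hard at degree $2$ and $\PSPACE$-hard at degree $3$. If $A$ is thin, it is therefore complete for these classes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:thin} we have $k_0=0$, so the bounds for $r\geq3$ follow from Theorem~\ref{thm:main}. At degree at most $2$, Lemma~\ref{lem:long} and Proposition~\ref{prop:compile}, with the empty route, produce two SLPs in polynomial time.
By Lemma~\ref{lem:sep} they derive the same word iff the terms are convertible, and this can be tested in polynomial time.

The lower bounds are Terui's~\cite{Terui12}, transported to $A$. We recall the reductions. Let $\lambda\vec z.t$ and $\lambda\vec z.u$ be two different closed normal long terms of type $A$. Use the Booleans
$\mathsf T=\lambda xy.x$ and $\mathsf F=\lambda xy.y$, with the abbreviations
$$
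\neg B=\lambda xy.B\,y\,x,\qquad B\wedge C=\lambda xy.B\,(C\,x\,y)\,y,\qquad B\vee C=\lambda xy.B\,x\,(C\,x\,y).
$$
Given a Boolean circuit, bind its gates in topological order by nested $\mathsf{let}$s to variables $g_1,\ldots,g_m$, the last of which is the output. The term
$\lambda\vec z.\mathsf{let}\cdots\mathsf{in}\ g_m\,t\,u$ has degree at most $2$. It is convertible to $\lambda\vec z.t$ iff the circuit evaluates to true.

Given a quantified Boolean formula $Q_1p_1\cdots Q_mp_m.\varphi$, define
$$
F_m=\lambda p_1\ldots p_m.\varphi,\qquad
F_{i-1}=\lambda p_1\ldots p_{i-1}.\,(f_i\,p_1\cdots p_{i-1}\,\mathsf T)\diamond_i(f_i\,p_1\cdots p_{i-1}\,\mathsf F),
$$
where $\diamond_i$ is $\wedge$ if $Q_i=\forall$, and $\vee$ otherwise. The types of the $F_i$ have order at most $2$, so the term
$$
\lambda\vec z.\ \mathsf{let}\ f_m=F_m\ \mathsf{in}\ \cdots\ \mathsf{let}\ f_1=F_1\ \mathsf{in}\ F_0\,t\,u
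$$
has degree at most $3$. By downward induction on $i$, the function $f_i$ computes the truth value of $Q_{i+1}p_{i+1}\cdots Q_mp_m.\varphi$. The term is thus convertible to $\lambda\vec z.t$ iff the formula is true.
Both reductions can be computed in logarithmic space.
\end{proof}

The terms built in these reductions have order at most $\max(2,\ord(A))$ and $\max(3,\ord(A))$, respectively. The theorem therefore also holds with order in place of degree, for those $A$ whose order does not exceed the bound.
In particular, deciding whether two terms of order three denote the same Church word is $\PSPACE$-complete. The same is true for Church numerals.

\section{Conclusions}
At order three, comparing two normal forms that do not branch costs no more than evaluating a Boolean. This holds even though the normal forms can be doubly exponentially long and can contain as many binders.
Theorem~\ref{thm:main} also shows where any further cost must come from: an instance can need more than polynomial space only if both of its normal forms have superpolynomial branching depth.

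Two questions remain open here. The first is the complexity at order three with unrestricted branching. Already at order two, this case contains the equality problem for non-linear tree grammars,
for which Busatto, Lohrey and Maneth~\cite{BLM08} gave a $\PSPACE$ bound. Our algorithm treats one branch at a time, and does not seem to extend to it. The second is the exact complexity at thin types
from order four on. For example, at order four it lies between Terui's $\EXPTIME$ lower bound and our $\EXPSPACE$ upper bound.

\end{document}
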